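\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A plane and generic lines]{The Hilbert function of a plane and
generic lines: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n$, $n\geq 4$, be the union of a plane and any number
of generic lines. Carlini, Catalisano and Geramita proved that $X$ has
bipolynomial Hilbert function, that is, $X$ imposes the expected number
of conditions in every degree. We give a short proof. Like the original,
it starts from the Hartshorne--Hirschowitz theorem on generic lines. It
quotes no other postulation result, involves only reduced schemes, and
uses induction on the degree alone.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function $HF(X,d)$ of a subscheme $X\subset\PP^n$ counts the
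conditions that $X$ imposes on forms of degree $d$. If $X$ is a disjoint
union of linear spaces, this number exceeds neither the dimension of the
space of forms nor the value $hp(X,d)$ of the Hilbert polynomial.
Following \cite{CCG}, the Hilbert function is called \emph{bipolynomial}
when
\[
HF(X,d)=\min\left\{\binom{d+n}{n},\ hp(X,d)\right\}
\quad\text{for all } d\geq 0 .
\]

Generic points have this property, and Hartshorne and Hirschowitz
\cite{HH} established it for generic lines in $\PP^n$, $n\geq3$.
Carlini, Catalisano and Geramita conjectured it for every generic
disjoint union of linear spaces. Taking \cite{HH} as known, they settled
the case of one plane and any number of lines
\cite[Theorem 5.1]{CCG}. Ballico extended this to lines and one linear
space \cite{B1}, and to lines and a few planes \cite{B2}; see the
account in \cite[Section 1]{A}.

The proof in \cite{CCG} specializes lines into a hyperplane, where some
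pairs of them become degenerate conics. Most of the work lies in
controlling these conics. They are given embedded points, and the exact
postulation of the resulting \emph{sundials}, together with lines, is
found through five lemmas, a case analysis modulo $8$ on a quadric
surface, and a double induction \cite[Section 4]{CCG}. One could now
quote the general theorem on sundials \cite{Sun} instead, but its proof
is at least as involved.

Here we prove the theorem without any result on the postulation of
sundials. The point is that the exact postulation of the conics is never
needed. In degree $d$ there are at most $d-1$ conics, and they come with
at least $d-1$ generic points. So it is enough to know that the space of
forms through the conics and the lines has either the expected dimension
\emph{or dimension at most $d-1$}. This weaker statement, Lemma
\ref{conics}, needs no induction. A hyperplane containing one line of
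each conic separates the problem into two problems about generic lines
and points.

Lemma \ref{conics} and its use are what is new. The specializations in
Sections \ref{four} and \ref{general} are those of
\cite[Sections 3 and 5]{CCG}, and we prove in full what we need about
them. Lemma \ref{horace} is an elementary form of Castelnuovo's
inequality combined with the degeneration of \cite[Example 2.1.1]{HH}
and \cite[Lemma 2.5]{CCG}. Placing one line of a conic on a divisor is a
known device: it is done with a quadric surface in
\cite[Lemma 4.2]{CCG}, and with a hyperplane, for a single sundial, in
\cite{Sun}. Aladpoosh \cite{A} uses two nested hyperplanes in a related
problem, but keeps the conics whole and appeals to \cite{Sun}.

Section \ref{tools} collects the tools and Section \ref{four} treats
$\PP^4$. The lemma on conics is in Section \ref{conicsection}, and the
main result, Theorem \ref{main}, is in Section \ref{general}. We close
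with two remarks on the method.

\section{Notation and basic tools}\label{tools}

As in \cite{CCG}, the ground field $k$ is algebraically closed of
characteristic zero. All our schemes are reduced finite unions of linear
spaces, and $X+Y$ denotes the union. We write $I_X$ for the ideal of $X$
in $\PP^n$, and $I_{X,H}$ for its ideal in a hyperplane $H\supset X$. A
\emph{degenerate conic} is a union of two distinct lines through a
point, its \emph{vertex}.

As the linear spaces making up $X$ vary, $(I_X)_d$ is the kernel of a
map of vector bundles on a product of Grassmannians. Its dimension is
therefore upper semicontinuous, whether or not the spaces meet. Thus any
special configuration gives an upper bound for the generic one. Also, if
each of finitely many upper bounds holds somewhere in an irreducible
family, then all of them hold for its generic member.

\begin{lem}\label{points}
Let $V$ be a vector space of forms of degree $d$, no nonzero member of
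which vanishes on the linear space $\Lambda\subseteq\PP^n$. The members
of $V$ vanishing at $p$ generic points of $\Lambda$ form a space of
dimension $\max\{\dim V-p,0\}$.
\end{lem}

\begin{proof}
As long as a nonzero form remains, choose the next point of $\Lambda$
outside its zero locus.
\end{proof}

For $\rho=0$ the next lemma is Castelnuovo's inequality. In general it
says that a line which moves into a hyperplane, and there meets another
component, leaves a point behind.

\begin{lem}\label{horace}
Let $d\geq1$ and let $H\subset\PP^n$ be a hyperplane. Let $W$ be a union
of linear spaces none of which lies in $H$, and let $Y$ be a union of
linear spaces in $H$. Let $L_1,\dots,L_\rho\subset H$ be lines and let
$P_i\in L_i\cap Y$. Define the \emph{residual} and the \emph{trace} by
\[
R=W+P_1+\dots+P_\rho,\qquad T=(W\cap H)+Y+L_1+\dots+L_\rho .
\]
Then, for generic lines $M_1,\dots,M_\rho\subset\PP^n$,
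\[
\dim(I_{W+Y+M_1+\dots+M_\rho})_d\leq\dim(I_R)_{d-1}+\dim(I_{T,H})_d .
\]
\end{lem}

\begin{proof}
Let $h$ be an equation of $H$. Choose vectors $v,p_i,q_i\in k^{n+1}$
such that $h(v)=1$, $P_i=[p_i]$, and $p_i,q_i$ span $L_i$. For $t\in k$
let $L_i(t)$ be the line spanned by $p_i+tv$ and $q_i$. Let $V_t$ be the
space of those $F\in(I_{W+Y})_d$ which vanish on all the $L_i(t)$ and
satisfy
\begin{equation}\label{quotient}
\frac{F(p_i+tv)-F(p_i)}{t}=0\qquad(1\leq i\leq\rho),
\end{equation}
where the left side is read as a polynomial in $t$. These are linear
conditions on $F$ with coefficients polynomial in $t$, so
$\dim V_t\leq\dim V_0$ for generic $t$. For $t\neq0$ the conditions
\eqref{quotient} follow from the others, because $P_i\in Y$. Hence
$V_t=(I_{W+Y+L_1(t)+\dots+L_\rho(t)})_d$ for $t\neq0$, and it suffices
to bound $\dim V_0$.

Restriction to $H$ maps $V_0$ into $(I_{T,H})_d$. An element of the
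kernel has the form $F=hG$, where $G$ vanishes on $W$. For such an $F$,
condition \eqref{quotient} at $t=0$ says that $G(p_i)=0$. So
$G\in(I_R)_{d-1}$.
\end{proof}

The following is the one theorem we quote.

\begin{thm}[Hartshorne--Hirschowitz {\cite[Theorem 0.1]{HH}}]\label{HH}
If $n\geq3$ and $X\subset\PP^n$ is a union of $s$ generic lines, then
for all $d\geq0$
\[
\dim(I_X)_d=\max\left\{\binom{d+n}{n}-s(d+1),\,0\right\}.
\]
\end{thm}

Now fix $n\geq4$ and set
\[
D_d=\binom{d+n}{n}-\binom{d+2}{2},\qquad
e_d=\left\lfloor\frac{D_d}{d+1}\right\rfloor .
\]
Thus $D_d=\dim(I_\Pi)_d$ for a plane $\Pi$, and Pascal's rule gives
\begin{equation}\label{pascal}
D_d=D_{d-1}+\binom{d+n-1}{n-1}-(d+1).
\end{equation}
For the union $X$ of $\Pi$ and $s$ generic lines, our goal is
\begin{equation}\label{goal}
\dim(I_X)_d=\max\{D_d-s(d+1),\,0\}.
\end{equation}

\begin{rem}\label{reduction}
Formula \eqref{goal} is trivial for $d=0$. Adding a line lowers
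$\dim(I_X)_d$ by at most $d+1$. So the inequality $\geq$ always holds in
\eqref{goal}, and the case $s=e_d$ implies the cases $s<e_d$. We
therefore need only prove the inequality $\leq$, for $d\geq1$ and
$s\geq e_d$. Since all planes are projectively equivalent, we may place
$\Pi$ wherever we like.
\end{rem}

\section{The case of $\PP^4$}\label{four}

In $\PP^4$ no conics are needed.

\begin{thm}\label{P4}
Formula \eqref{goal} holds for $n=4$ and all $d,s\geq0$.
\end{thm}

\begin{proof}
We use induction on $d$, and take $d\geq1$ and $s\geq e_d$. Here
$D_d/(d+1)=d(d+2)(d+7)/24$, which is an integer when $d$ is even. Fix a
hyperplane $H\simeq\PP^3$.

\medskip
\emph{Case 1: $d$ odd.} Put $a=e_{d-1}\leq s$, so that $ad=D_{d-1}$.
Apply Lemma \ref{horace} with $\rho=0$, taking for $W$ a generic plane
and $a$ generic lines, and for $Y$ a union of $s-a$ generic lines of
$H$. By induction $(I_R)_{d-1}=0$. The trace consists of $s-a+1$ generic
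lines and $a$ generic points of $H$, and by \eqref{pascal}
\[
\binom{d+3}{3}-(s-a+1)(d+1)-a=D_d-s(d+1).
\]
Theorem \ref{HH} and Lemma \ref{points} give the required bound.

\medskip
\emph{Case 2: $d$ even.} The integers $a=d(d+2)(d+4)/24$ and
$\rho=d(d+2)/8$ satisfy
\[
a+\rho=e_d,\qquad ad+\rho=\binom{d+3}{4},\qquad
\rho d+a=\binom{d+2}{3}.
\]
It suffices to show that $(I_X)_d=0$ for $s=a+\rho$. Apply Lemma
\ref{horace}, taking for $W$ a union of $a$ generic lines, for $Y$ a
plane $\Pi\subset H$, and for $L_1,\dots,L_\rho$ generic lines of $H$.
The points $P_i=L_i\cap\Pi$ are generic in $\Pi$.

By Theorem \ref{HH}, $\dim(I_W)_{d-1}=\rho$. By induction
$(I_{W+\Pi})_{d-1}=0$, because
$D_{d-1}-ad=\rho-\binom{d+1}{2}\leq0$. So $(I_R)_{d-1}=0$ by Lemma
\ref{points}.

A form in $(I_{T,H})_d$ is the equation of $\Pi$ times a form of degree
$d-1$ vanishing on $\rho$ generic lines and $a$ generic points of $H$.
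As $\rho d+a=\binom{d+2}{3}$, it is zero by Theorem \ref{HH} and Lemma
\ref{points}.
\end{proof}

\section{A lemma on degenerate conics}\label{conicsection}

The following estimate takes the place of the whole of
\cite[Section 4]{CCG}.

\begin{lem}\label{conics}
Let $m\geq4$, $d\geq1$, $0\leq\rho\leq d-1$ and $u\geq0$. Let
$Z\subset\PP^m$ be the union of $\rho$ generic degenerate conics and $u$
generic lines, and put
\[
E=\binom{d+m}{m}-\rho(2d+1)-u(d+1).
\]
Then $\dim(I_Z)_d\leq\max\{E,\,d-1\}$.
\end{lem}

\begin{proof}
Let $\beta=\binom{d+m}{m}/(d+m)$. The space of forms of degree $d-1$ on
$\PP^m$ has dimension $d\beta$, and the space of forms of degree $d$ on
a hyperplane $K\subset\PP^m$ has dimension $m\beta$. Since
$d\beta\geq\binom{d+3}{4}$ and $(d+2)^2\geq8d$, we have
\[
\beta\geq\frac{(d+1)(d+2)(d+3)}{24}\geq\frac{d^2}{3}\geq d-1 .
\]
Hence $b=\min\{\lfloor\beta\rfloor,\,\rho+u\}$ satisfies
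$\rho\leq b\leq\rho+u$.

Specialize $Z$ to $W+Y$ as follows. Let $W$ consist of $b$ generic lines
of $\PP^m$, meeting $K$ at $Q_1,\dots,Q_b$. Let $Y$ consist of a generic
line of $K$ through each of $Q_1,\dots,Q_\rho$, and of $\rho+u-b$
further generic lines of $K$. Then $W+Y$ is a union of $\rho$ degenerate
conics and $u$ lines. The $Q_i$ are generic points of $K$, and the first
$\rho$ of them lie on $Y$. So the trace $T=(W\cap K)+Y$ is just a union
of $2\rho+u-b$ generic lines and $b-\rho$ generic points of $K$.

Because $\dim K\geq3$, Theorem \ref{HH} applies both in $\PP^m$ and in
$K$. With Lemma \ref{points} it gives $\dim(I_W)_{d-1}=r$ and
$\dim(I_{T,K})_d=\max\{\tau,0\}$, where
\[
r=d(\beta-b),\qquad \tau=m\beta-(2\rho+u-b)(d+1)-(b-\rho).
\]
Since $r+\tau=E$, Castelnuovo's inequality (Lemma \ref{horace} with no
lines $L_i$) yields
\[
\dim(I_Z)_d\leq r+\max\{\tau,0\}=\max\{E,r\}.
\]
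If $b=\lfloor\beta\rfloor$, the integer $r$ is at most $d-1$. Otherwise
$b=\rho+u$, and then
$\tau=m\beta-b-\rho d\geq3\beta-d^2\geq0$, so $r\leq E$.
\end{proof}

\section{The general case}\label{general}

\begin{thm}[{\cite[Theorem 5.1]{CCG}}]\label{main}
Let $n\geq4$, and let $X\subset\PP^n$ be the union of a plane and
$s\geq0$ generic lines. Then for all $d\geq0$
\[
\dim(I_X)_d=
\max\left\{\binom{d+n}{n}-\binom{d+2}{2}-s(d+1),\,0\right\}.
\]
In other words, the Hilbert function of $X$ is bipolynomial.
\end{thm}

\begin{proof}
By Theorem \ref{P4} we may fix $n\geq5$. We need one numerical fact:
\begin{equation}\label{growth}
e_d\geq e_{d-1}+2d-1\qquad\text{for all }d\geq1 .
\end{equation}
To see it, use $\binom{d+n}{n}/(d+1)=\binom{d+n}{d+1}/n$ to write
\[
\frac{D_d}{d+1}-\frac{D_{d-1}}{d}=\frac1n\binom{d+n-1}{d+1}-\frac12 .
\]
The first term on the right equals
$\frac{n-1}{(d+1)!}\prod_{j=1}^{d-1}(n+j)$, so it increases with $n$.
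For $n=5$ it is
\[
\frac{(d+2)(d+3)(d+4)}{30}=2d+\frac{(d-1)(d-2)(d+12)}{30}\geq2d .
\]
Taking integer parts gives \eqref{growth}.

We now use induction on $d$, and take $d\geq1$ and $s\geq e_d$ as in
Remark \ref{reduction}. Write
\[
D_{d-1}=ad+\rho,\qquad a=e_{d-1},\qquad 0\leq\rho\leq d-1 .
\]
From \eqref{growth} and $e_0=0$ we get
\[
s\geq a+2\rho,\qquad a\geq d-1,\qquad a>e_{d-2}\ \text{ if }d\geq2 .
\]
Fix a hyperplane $H$, and let $W$ be the union of a generic plane $\Pi$
and $a$ generic lines of $\PP^n$. In $H$ choose $\rho$ generic
degenerate conics $L_i+L_i'$, with vertices $P_i$. Let $Y$ be the union
of the $L_i'$ and of $s-a-2\rho$ generic lines of $H$. Lemma
\ref{horace} and semicontinuity give
\[
\dim(I_X)_d\leq\dim(I_R)_{d-1}+\dim(I_{T,H})_d .
\]

\emph{The residual.} By induction $\dim(I_W)_{d-1}=\rho$. No nonzero
form in this space vanishes on $H$. This is clear for $d=1$, and for
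$d\geq2$ the inductive hypothesis and $a>e_{d-2}$ give $(I_W)_{d-2}=0$.
The $P_i$ are $\rho$ generic points of $H$, so $(I_R)_{d-1}=0$ by Lemma
\ref{points}.

\emph{The trace.} Counting the line $\Pi\cap H$, the trace is a generic
union in $H\simeq\PP^{n-1}$ of $\rho$ degenerate conics,
$u=s-a-2\rho+1$ lines and $a$ points. Apply Lemma \ref{conics}, with
$m=n-1\geq4$, to the conics and lines, and then add the points by Lemma
\ref{points}. Since $a\geq d-1$, we obtain
\[
\dim(I_{T,H})_d\leq\max\{E-a,\ d-1-a,\ 0\}=\max\{E-a,\,0\}.
\]
Finally, by \eqref{pascal},
\begin{align*}
E-a&=\binom{d+n-1}{n-1}-\rho(2d+1)-(s-a-2\rho+1)(d+1)-a\\
   &=\binom{d+n-1}{n-1}-(d+1)+(ad+\rho)-s(d+1)\\
   &=D_d-s(d+1).
\end{align*}
This is the required bound.
\end{proof}

\section{Final remarks}

\begin{rem}
The case $n=4$ stands apart because the hyperplane $K$ of Lemma
\ref{conics} would then be a plane, where Theorem \ref{HH} fails. Case 1
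of Theorem \ref{P4} is the argument of Section \ref{general} with
$\rho=0$, so only the even degrees in $\PP^4$ call for a different
specialization.
\end{rem}

\begin{rem}
Theorem \ref{HH} need only be quoted for $\PP^3$ and $\PP^4$. Indeed,
for $n\geq5$ run the proof of Theorem \ref{main} with a line in place of
$\Pi$, so that $D_d=\binom{d+n}{n}-(d+1)$. The term $-\frac12$
disappears from the proof of \eqref{growth}. The intersection
$\Pi\cap H$ becomes one more generic point of the trace, and the term
$d+1$ in \eqref{pascal} becomes $1$ accordingly. Nothing else changes,
and we obtain Theorem \ref{HH} in $\PP^n$ from the same theorem in
$\PP^{n-1}$ and $\PP^{n-2}$.
\end{rem}

\end{document}
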